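\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand\BB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\BZ{\mathbb Z}
\newcommand\BQ{\mathbb Q}
\newcommand\BC{\mathbb C}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\SL{\operatorname{SL}_2}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Nm{\operatorname{N}_{K/\BQ}}

\begin{document}

\title{Twist Multiplicities and Quadratic Dimensions\\ of Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
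\maketitle

\begin{abstract}
We prove a finiteness theorem for modular categories whose squared
dimensions lie in a quadratic field, which may vary with the category.
A family of such categories with bounded global dimension is finite,
provided that each fixed root of unity is the twist of a bounded number
of simple objects. No bound is assumed on the rank, on the
Frobenius-Schur exponent, or on the Galois conjugate of the dimension.
If each fixed prime divides the norms of the global dimensions to a
bounded power, then it is enough to bound the number of simple objects
with trivial twist. Applied to Drinfeld centers, this gives a partial
answer to the question of Etingof, Nikshych and Ostrik whether the
dimensions of fusion categories form a discrete set. We do not settle
the unrestricted question.
\end{abstract}

\section{Introduction}

Ng and Schauenburg \cite{NS07} expressed the higher Frobenius-Schur
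indicators of a spherical fusion category through the twist of its
center. Their formula led to the congruence subgroup theorem
\cite{NS10}, to the Galois symmetry of the twist \cite{DLN}, and to the
theorem of Bruillard, Ng, Rowell and Wang that there are finitely many
modular categories of each rank \cite{BNRW}.

Much less is known when one bounds the global dimension instead of the
rank. There are finitely many fusion categories of bounded
Frobenius-Perron dimension. However, the global dimension can be small
while one of its Galois conjugates is large. Etingof, Nikshych and Ostrik
\cite{ENO} asked whether the global dimensions form a discrete subset of
the real line. Ostrik \cite{Os} proved that $1$ is an isolated point
among the dimensions of spherical fusion categories. Recently Schopieray
\cite{Sch} showed that these dimensions have no limit point below
$\sqrt5$. His argument does not exclude the sequence
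$\sqrt5(1-\phi^{-2m})$, where $\phi$ is the golden ratio. Thus the
difficulty already occurs in real quadratic fields.

In this paper we study the quadratic case above an arbitrary threshold.
Call a simple object a \emph{boson} if its twist is $1$. Consider a
family of modular categories of bounded global dimension, in each of
which the squared dimensions of the simple objects lie in some quadratic
field. Theorem \ref{t:main} says that the family is finite under either
of the following conditions.
\begin{enumerate}
\item[(a)] For each root of unity $\zeta$, the number of simple objects
with twist $\zeta$ is bounded over the family.
\item[(b)] The number of bosons is bounded over the family, and so is,
for each prime $\ell$, the exponent of $\ell$ in the norm of the global
dimension.
\end{enumerate}
The bounds may depend on $\zeta$ and on $\ell$. Neither condition by
itself bounds the rank, the order of the twist, or the set of primes
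dividing the dimension. In particular the $S$-unit equation used in
\cite{BNRW} is not available.

The result falls short of the full discreteness problem, because it
needs both the quadratic hypothesis and one of (a) and (b). It also does
not prove that there are finitely many fusion categories of each rank.
Remark \ref{r:limits} explains where the hypotheses enter.

The proof starts from one entry of the modular relation. This entry
writes the inverse square root of the conjugate dimension, up to a root
of unity, as a Gauss sum whose weights are inverse square roots of
\emph{rational} integers. If a sequence of such sums has bounded length
and involves a fixed finite set of roots of unity, then it cannot tend
to zero unless its Galois conjugates do. The task is therefore to
shorten the sum, with an error that is small in every complex embedding.

In section \ref{s:decay} we bound the matrix coefficients between twist
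eigenvectors in a congruence representation of large level, and we use
this to truncate the Gauss sum. The closest earlier estimate is
Schopieray's \cite{Sch}, which bounds the $S$-matrix on twist-fixed
vectors in terms of the conductor of a Galois character. Ours is in terms
of the level of the representation, so it remains useful when the
dimension field is fixed. In section \ref{s:denominators} we use
generalized indicators to control the length of the truncated sum under
condition (b). The finiteness theorem and its consequences for spherical
categories are proved in section \ref{s:finite}.

\section{Preliminaries}\label{s:prelim}

We fix notation and record the facts on modular categories that will be
needed. All categories are over $\BC$; see \cite{BK,ENO} for background.

Let $\BB$ be a modular category with simple objects $X_i$, $i\in\Gamma$,
where $X_0$ is the unit. Write $d_i$ and $\theta_i$ for the dimension and
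the twist of $X_i$, write $S$ for the unnormalized $S$-matrix, and put
$\Delta=\dim\BB=\sum_i d_i^2$. The $d_i$ are nonzero real numbers. The
entries of $S$ are cyclotomic integers, and $S/\sqrt\Delta$ is symmetric
and unitary. The characters of the Grothendieck ring $K_0(\BB)$ are
$\chi_j(X_i)=S_{ij}/d_j$. Their formal codegrees
\[
 f_j=\sum_{i\in\Gamma}|\chi_j(X_i)|^2=\frac{\Delta}{d_j^2}
\]
are algebraic integers all of whose conjugates are at least $1$. We have
$f_0=\Delta$, and $\FPdim\BB$ is one of the $f_j$.

By Ocneanu rigidity \cite{ENO}, there are only finitely many fusion
categories of bounded Frobenius-Perron dimension up to equivalence. Each
of them has finitely many braidings and spherical structures.

The matrices
$\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate
$\SL(\BZ)$. By \cite{NS10} and \cite[Theorem II]{DLN}, there is a
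representation $\rho$ of $\SL(\BZ)$ on $\BC^\Gamma$ with the following
properties.
\begin{enumerate}
\item[(M1)] We have $s:=\rho(\fs)=\kappa S/\sqrt\Delta$ with
$\kappa^4=1$. The matrix $t:=\rho(\ft)$ is diagonal, and its entries
$t_i=t_0\theta_i$ are roots of unity.
\item[(M2)] If $N$ is the order of $t$, then $\rho$ factors through
$\SL(\BZ/N)$ and its matrices have entries in $\BQ(\zeta_N)$.
\item[(M3)] For each $\sigma\in\Gal(\overline\BQ/\BQ)$ there are a
permutation $\hat\sigma$ of $\Gamma$ and signs $\epsilon_\sigma(i)$ with
\[
 \sigma(s_{ij})=\epsilon_\sigma(i)\,s_{\hat\sigma(i)j},\qquad
 \sigma^2(t_i)=t_{\hat\sigma(i)} .
\]
\end{enumerate}
We write $e_i$ for the standard orthonormal basis of $\BC^\Gamma$; the
inner product is linear in its first variable. Galois automorphisms
commute with complex conjugation on $\BQ(\zeta_N)$, so every entrywise
conjugate $\sigma\rho$ is again unitary. The relation
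$(\fs\ft)^3=\fs^2$ gives
\begin{equation}\label{eq:sts}
 sts=t^{-1}st^{-1}.
\end{equation}

The \emph{level} of an irreducible constituent $\pi$ of $\rho$ is the
order $m$ of $\pi(\ft)$. By Wohlfahrt's theorem \cite{Wo}, $\pi$ factors
through $\SL(\BZ/m)$.

\begin{defn}
We say that $\BB$ \emph{has quadratic dimensions} if there is a real
quadratic field $K$ containing $d_i^2$ for all $i\in\Gamma$. In this case
all the $f_i$ lie in $K$, and we call the positive integer $\Nm(\Delta)$
the \emph{norm} of $\BB$.
\end{defn}

If $K$ is not unique, then $\Delta$ is rational and the norm is
$\Delta^2$ for every choice of $K$.

\begin{rem}\label{r:pseudo}
Suppose that $\BB$ is Galois conjugate to a pseudo-unitary category. Then
it has quadratic dimensions as soon as $[\BQ(\Delta):\BQ]\le2$. To see
this, we may assume that $\BB$ is pseudo-unitary. If $\sigma$ fixes
$\Delta$, then (M3) gives $d_{\hat\sigma(0)}^2=\Delta/\sigma(\Delta)=1$.
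Hence $X_{\hat\sigma(0)}$ is invertible, and
$|s_{\hat\sigma(0)j}|=|s_{0j}|$ for all $j$. It follows that $\sigma$
fixes every $f_j=|s_{0j}|^{-2}$, so that $d_j^2\in\BQ(\Delta)$.
\end{rem}

\section{Twist eigenvectors in congruence representations}\label{s:decay}

The aim of this section is Proposition \ref{p:truncate}, which shows that
constituents of large level contribute little to certain entries of
\eqref{eq:sts}. It rests on the following lemma. The proof compares a
trace in the regular representation with a lower bound for degrees, a
device familiar from the work of Sarnak and Xue \cite{SX} and of Gowers
\cite{Go}.

Let $\delta(m)$ be the number of divisors of $m$, let $\varphi$ be
Euler's function, and put
\[
 \eta(L)=\sup_{m\ge L}\left(\frac{2\delta(m)^2}{\varphi(m)}\right)^{1/4}.
\]
Then $\eta(L)\to0$ as $L\to\infty$. In any unitary representation we
denote by $Q_\zeta$ the orthogonal projection onto the
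$\zeta$-eigenspace of $\ft$.

\begin{lem}\label{l:decay}
Let $\pi$ be an irreducible unitary representation of $G=\SL(\BZ/m)$ in
which $\ft$ has order $m$. For all roots of unity $\zeta,\xi$ we have
\[
 \|Q_\zeta\,\pi(\fs)^{\pm1}Q_\xi\|\le\eta(m).
\]
\end{lem}

\begin{proof}
By taking adjoints it suffices to treat $\pi(\fs)$, and we may assume
$\zeta^m=\xi^m=1$. Let
$\fu=\fs^{-1}\ft\fs=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
Consider the self-adjoint idempotents
\[
 p=\frac1m\sum_{a\in\BZ/m}\xi^{-a}\ft^a,\qquad
 q=\frac1m\sum_{b\in\BZ/m}\zeta^{-b}\fu^b
\]
of $\BC[G]$. The square of the norm to be estimated is the largest
eigenvalue $\lambda$ of $\pi(pqp)$.

The element $(pqp)^2$ is positive and has the same trace as $pqpq$ in
every representation. As $\pi$ occurs $\dim\pi$ times in the regular
representation, we get
\[
 (\dim\pi)\lambda^2\le\operatorname{Tr}_{\BC[G]}(pqpq)
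 \le\frac{|G|}{m^4}\,
 \#\{(a,b,c,d):\ft^a\fu^b\ft^c\fu^d=1\}.
\]
The equation $\ft^a\fu^b=\fu^{-d}\ft^{-c}$ reads
\[
 \begin{pmatrix}1-ab&a\\-b&1\end{pmatrix}
 =\begin{pmatrix}1&-c\\d&1-cd\end{pmatrix}.
\]
It holds exactly when $c=-a$, $d=-b$ and $ab=0$. The number of solutions
is $\sum_{e\mid m}e\,\varphi(m/e)\le m\,\delta(m)$. Since $|G|\le m^3$,
we obtain $(\dim\pi)\lambda^2\le\delta(m)$.

It remains to bound $\dim\pi$ from below. By the Chinese remainder
theorem, $\pi$ is a tensor product of representations of prime power
level. Hence $\pi(\ft)$ has an eigenvalue of order exactly $m$. For every
unit $a$ modulo $m$, the element $\ft^{a^2}$ is conjugate to $\ft$ by a
diagonal matrix. So $\dim\pi$ is at least the number of squares in
$(\BZ/m)^\times$. The equation $a^2=1$ has at most $2\delta(m)$
solutions, which gives $\dim\pi\ge\varphi(m)/(2\delta(m))$. Therefore
$\lambda^2\le2\delta(m)^2/\varphi(m)$.
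\end{proof}

We return to the representation $\rho$ of a modular category $\BB$. For a
positive integer $R$, let $P_R$ be the orthogonal projection onto the sum
of the constituents whose level divides $R$, and put
\begin{equation}\label{eq:Omega}
 \Omega_R=\{j\in\Gamma:(P_Rs^{-1}e_0)_j\ne0\}.
\end{equation}
The projection $P_R$ commutes with $\rho$, and $t^R$ is the identity on
its image. If $\Omega_R$ is not empty, then $P_Re_0\ne0$ and so
$t_0^R=1$. Consequently
\begin{equation}\label{eq:order}
 t_j^R=\theta_j^R=1\qquad\text{for all }j\in\Omega_R .
\end{equation}

\begin{prop}\label{p:truncate}
Let $R,L$ be positive integers. Assume that each irreducible constituent
of $\rho$ in which $t_0$ is an eigenvalue of $\ft$ has level dividing $R$
or level at least $L$. Let $k=\hat\tau(0)$ for some
$\tau\in\Gal(\overline\BQ/\BQ)$. Then for every
$\sigma\in\Gal(\overline\BQ/\BQ)$,
\[
 \Bigl|\sigma\Bigl(t_0^{-1}t_k^{-1}s_{0k}
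   -\sum_{j\in\Omega_R}s_{0j}s_{kj}t_j\Bigr)\Bigr|
 \le(1+2\sqrt R\,)\,\eta(L).
\]
\end{prop}

\begin{proof}
By (M3), $t_k=t_0^{a^2}$ for a unit $a$ modulo $N$. Since $\ft^{a^2}$ is
conjugate to $\ft$ in $\SL(\BZ/N)$, the eigenvalues $t_0$ and $t_k$ occur
in the same constituents. Thus the hypothesis also holds with $t_k$ in
place of $t_0$.

Write $P=P_R$. It is the average of $\rho(g)$ over the image of the
principal congruence subgroup of level $R$. Indeed, this normal subgroup
acts trivially on a constituent of level dividing $R$. It contains
$\ft^R$, so it has no nonzero fixed vector in any other constituent.
Hence $\sigma(P)$ is the corresponding projection for $\sigma\rho$, and
$\sigma\rho$ gives the same set $\Omega_R$. The conditions on levels pass
to $\sigma\rho$, with $\sigma(t_0)$ and $\sigma(t_k)$ in place of $t_0$
and $t_k$. Apart from these conditions, the argument below uses only that
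$\rho$ is a unitary representation of $\SL(\BZ/N)$ with $s$ symmetric and
$t$ diagonal. We may therefore assume that $\sigma$ is the identity.

Put $v=se_k$ and $w=s^{-1}e_0$, so that $v_j=s_{kj}$ and
$\overline{w_j}=s_{0j}$. The vectors $(1-P)e_k$ and $(1-P)e_0$ belong to
eigenspaces of $t$, and they lie in an orthogonal sum of constituents of
level at least $L$. By Lemma \ref{l:decay},
\begin{equation}\label{eq:small}
 \|Q_\zeta(1-P)v\|\le\eta(L),\qquad\|Q_\zeta(1-P)w\|\le\eta(L)
\end{equation}
for every $\zeta$. Summing over the $R$-th roots of unity and using
\eqref{eq:order}, we see that the restrictions of $v-Pv$ and $w-Pw$ to
$\Omega_R$ have norm at most $\sqrt R\,\eta(L)$. The vector $Pw$ is
supported on $\Omega_R$, and $v,w,Pv,Pw$ have norm at most $1$. The
Cauchy-Schwarz inequality now gives
\[
 \Bigl|\langle tPv,Pw\rangle-\sum_{j\in\Omega_R}s_{0j}s_{kj}t_j\Bigr|
 \le2\sqrt R\,\eta(L).
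\]
On the other hand, \eqref{eq:sts} shows that
\[
 \langle tPv,Pw\rangle=\langle Pstse_k,e_0\rangle
 =t_0^{-1}t_k^{-1}(Pv)_0 .
\]
By \eqref{eq:small} with $\zeta=t_0$, the number $(Pv)_0$ differs from
$v_0=s_{0k}$ by at most $\eta(L)$. Combining the two estimates proves the
claim.
\end{proof}

\section{Indicators and denominators}\label{s:denominators}

In this section we bound the size of $\Omega_R$ in terms of the number of
bosons and the part of $\Delta$ lying over the primes dividing $R$. The
bound is needed only for condition (b). The tool is the congruence
between an indicator of prime power degree and a tensor power
multiplicity. Congruences of this kind underlie the Cauchy theorems in
\cite{KSZ}, \cite[section 8]{NS07} and \cite{BNRW}, and our argument is
an adaptation of those proofs.

We use the generalized indicators of \cite[sections 2 and 5]{NS10}, for
the objects $X_j\boxtimes X_0$ of
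$Z(\BB)\simeq\BB\boxtimes\BB^{\mathrm{rev}}$. For $m\ge1$, the indicator
$\nu_m^j(X_i)$ is the trace of a linear operator $E$ on
$\Hom(X_j,X_i^{\otimes m})$ with $E^m=\theta_j^{-1}\operatorname{id}$.
By \cite[Corollary 5.6]{NS10},
\begin{equation}\label{eq:indicator}
 \nu_m^j(X_i)=\frac1\Delta\sum_{a,b\in\Gamma}
 S_{ja}\,d_b\,N_{ab}^i\left(\frac{\theta_a}{\theta_b}\right)^m,
\end{equation}
where the $N_{ab}^i$ are the fusion coefficients. The case $j=0$ is
\cite[Theorem 7.5]{NS07}. The other common convention for $S$ replaces
$j$ by its dual on the right, which has no effect on what follows.

Extend $\nu_m^j$ linearly to $y=\sum_iy_iX_i\in K_0(\BB)\otimes\BC$. Let
$L_y$ be the matrix of multiplication by $y$, and let $\mathbf d$ be the
column $(d_b)_b$. Dimensions and twists are invariant under duality, so
\eqref{eq:indicator} becomes
\begin{equation}\label{eq:matrix}
 \nu_m^j(y)=\frac1\Delta\bigl(S\,t^mL_yt^{-m}\mathbf d\bigr)_j .
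\end{equation}
For a coprime factorization $N=N_1N_2$ we identify $\SL(\BZ/N)$ with
$\SL(\BZ/N_1)\times\SL(\BZ/N_2)$.

\begin{lem}\label{l:integral}
Let $\ell$ be a prime, and write $N=\ell^bN'$ with $b\ge0$ and
$\ell\nmid N'$. For $g\in\SL(\BZ/N')$, the entries of $\rho(g)$ are
integral at every prime above $\ell$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the localization of $\BZ[\zeta_N]$ at a prime above
$\ell$, with maximal ideal $\mathfrak l$. Let $\ft'$ be the component of
$\ft$ in $\SL(\BZ/N')$. It is a power of $\ft$, so $\rho(\ft')$ is a
diagonal matrix of roots of unity. The group $\SL(\BZ/N')$ is generated
by $\ft'$ and $\fs\ft'\fs^{-1}$. It therefore suffices to show that
$s\Pi s^{-1}$ has entries in $\mathcal O$ for each spectral projection
$\Pi$ of $\rho(\ft')$.

By the Verlinde formula, $s\Pi s^{-1}=L_z$ for an idempotent
$z\in K_0(\BB)\otimes\BQ(\zeta_N)$. Suppose that
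$z\notin K_0(\BB)\otimes\mathcal O$. Then there is $c\in\mathfrak l$ such
that $y=cz$ lies in $K_0(\BB)\otimes\mathcal O$ and is nonzero modulo
$\mathfrak l$. Choose a power $m>1$ of $\ell$ such that
$m\equiv1\pmod{N'}$ and $x^m=x$ for all $x\in\mathcal O/\mathfrak l$.

The matrix $L_y$ is in the linear span of $\rho(\SL(\BZ/N'))$, while
$t^{m-1}$ is in $\rho(\SL(\BZ/\ell^b))$. So they commute, and
\eqref{eq:matrix} yields
\[
 \nu_m^j(y)=\nu_1^j(y)=\theta_j^{-1}y_j .
\]
Now work modulo a prime of the ring of all algebraic integers lying above
$\mathfrak l$. As $m$ is a power of $\ell$, all $m$-th roots of
$\theta_j^{-1}$ are congruent to one of them, say $\lambda_j$. Hence
$\nu_m^j(X_i)\equiv\lambda_j\dim\Hom(X_j,X_i^{\otimes m})$. Since
$K_0(\BB)$ is commutative and $y_i^m\equiv y_i$, it follows that
\[
 \nu_m^j(y)\equiv\lambda_j\Bigl(\sum_iy_iX_i^m\Bigr)_j
 \equiv\lambda_j(y^m)_j=\lambda_jc^{m-1}y_j\equiv0 .
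\]
Thus every $y_j$ is in $\mathfrak l$, contrary to the choice of $y$.
\end{proof}

\begin{prop}\label{p:support}
Suppose that $\BB$ has $n$ bosons and that $\Delta$ divides a positive
integer $A$ in the ring of algebraic integers. Let $A_R$ be the largest
divisor of $A$ all of whose prime factors divide $R$. Then
$|\Omega_R|\le nA_R$.
\end{prop}

\begin{proof}
Write $N=N_1N_2$, where every prime factor of $N_1$ divides $R$ and $N_2$
is prime to $R$. Let $s=s_1s_2$ be the corresponding factorization. The
group $\SL(\BZ/N_2)$ acts trivially on the image of $P_R$, so
\[
 P_Rs^{-1}e_0=s_1^{-1}P_Re_0 .
\]
The vector $P_Re_0$ lies in the $t_0$-eigenspace of $t$, which is spanned
by the basis vectors of the $n$ bosons. It is therefore enough to show
that each column of $s_1^{-1}$ has at most $A_R$ nonzero entries.

By Lemma \ref{l:integral}, $s_1^{-1}$ is integral at the primes not
dividing $N_1$. At the primes dividing $N_1$, the same lemma shows that
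$s_2$ is integral, and hence so is
$\sqrt\Delta\,s_1^{-1}=(\sqrt\Delta\,s^{-1})s_2$. Thus
$\sqrt{A_R}\,s_1^{-1}$ is a matrix of algebraic integers.

For a nonzero entry $x$ of $s_1^{-1}$, the number $A_R|x|^2$ is then a
totally positive algebraic integer. The mean of its conjugates is at
least $1$, by the inequality of arithmetic and geometric means. The sum
of the numbers $A_R|x|^2$ over a column is $A_R$. Averaging this equality
over $\Gal(\BQ(\zeta_N)/\BQ)$ gives the required bound.
\end{proof}

\section{Finiteness theorems}\label{s:finite}

We now combine the truncation of section \ref{s:decay} with the
arithmetic of a quadratic field. The quadratic hypothesis is used through
the following observation.

\begin{lem}\label{l:norm}
Let $\BB$ have quadratic dimensions, with field $K$. Let
$\tau\in\Gal(\overline\BQ/\BQ)$ be nontrivial on $K$, and put
$k=\hat\tau(0)$ and $G=t_0^{-1}t_k^{-1}s_{0k}$. Then:
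\begin{enumerate}
\item[\rm(i)] $s_{0j}s_{kj}=\pm n_j^{-1/2}$ for all $j\in\Gamma$, where
$n_j=\Nm(f_j)$ is a positive integer;
\item[\rm(ii)] $|G|=\tau(\Delta)^{-1/2}$ and
$|\tau^{-1}(G)|=\Delta^{-1/2}$;
\item[\rm(iii)] $\FPdim\BB\le\Delta\,\tau(\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (M1), $s_{0j}^2=\kappa^2/f_j$ with $\kappa^2=\pm1$. By (M3),
$s_{kj}=\pm\tau(s_{0j})$. Hence $(s_{0j}s_{kj})^2=1/(f_j\tau(f_j))$,
which is (i). Taking $j=0$, we see that $G$ is a root of unity times
$\tau(s_{00})$, and (ii) follows.

For (iii), write $\FPdim\BB=f_j$. The quotient $\Delta/f_j=d_j^2$ is a
nonzero algebraic integer of $K$, and $\tau(f_j)\ge1$. Therefore
$f_j\le\Nm(f_j)\le\Nm(\Delta)$.
\end{proof}

\begin{thm}\label{t:main}
Let $\mathcal F$ be a family of modular categories with quadratic
dimensions whose global dimensions are bounded. Assume that one of the
following holds.
\begin{enumerate}
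\item[\rm(a)] For each root of unity $\zeta$, the number of simple
objects with twist $\zeta$ is bounded on $\mathcal F$.
\item[\rm(b)] The number of bosons is bounded on $\mathcal F$, and for
each prime $\ell$ the exponent of $\ell$ in the norm is bounded on
$\mathcal F$.
\end{enumerate}
Then $\mathcal F$ contains only finitely many categories up to
equivalence.
\end{thm}

\begin{proof}
Suppose not. Then $\mathcal F$ contains a sequence of categories whose
Frobenius-Perron dimensions tend to infinity. For each member choose
$\rho$, and choose $\tau$, $k$, $G$ as in Lemma \ref{l:norm}. We omit the
index of the sequence, and all limits are taken along it. Let $M$ be a
bound for $\Delta$. By Lemma \ref{l:norm}(iii),
$\tau(\Delta)\to\infty$. So Lemma \ref{l:norm}(ii) gives
\begin{equation}\label{eq:contradict}
 G\to0,\qquad|\tau^{-1}(G)|\ge M^{-1/2}.
\end{equation}

We first separate the levels. Under either hypothesis the number of
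bosons is at most some $n$. This number is the multiplicity of $t_0$ as
an eigenvalue of $t$. Hence $t_0$ occurs in at most $n$ irreducible
constituents of $\rho$. After passing to a subsequence, their number is
constant, and each of their levels is either constant or tends to
infinity. Let $R$ be the least common multiple of the constant levels,
with $R=1$ if there are none. Proposition \ref{p:truncate} applies with
this fixed $R$ and with $L\to\infty$. Putting
\[
 G_R=\sum_{j\in\Omega_R}s_{0j}s_{kj}t_j ,
\]
we obtain
\begin{equation}\label{eq:approx}
 G-G_R\to0,\qquad\tau^{-1}(G)-\tau^{-1}(G_R)\to0 .
\end{equation}

Next, $|\Omega_R|$ is bounded along the sequence. Under (a) this follows
from \eqref{eq:order}. Under (b) it follows from Proposition
\ref{p:support} with $A=\Nm(\Delta)$, because $R$ is fixed.

By Lemma \ref{l:norm}(i) and \eqref{eq:order}, we may pass to a further
subsequence on which
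\[
 G_R=\sum_{h=1}^{r}\frac{\xi_h}{\sqrt{m_h}} .
\]
Here $r$ and the $2R$-th roots of unity $\xi_h$ are constant, and each
positive integer $m_h$ is either constant or tends to infinity. Let
$\alpha$ be the sum of the terms with constant $m_h$. It is a fixed
algebraic number. Every Galois conjugate of any other term has absolute
value $m_h^{-1/2}$, which tends to $0$. Together with \eqref{eq:approx},
this shows that
\[
 G-\alpha\to0,\qquad\tau^{-1}(G)-\tau^{-1}(\alpha)\to0 .
\]
The first limit and \eqref{eq:contradict} force $\alpha=0$. The second
limit then gives $\tau^{-1}(G)\to0$, which contradicts
\eqref{eq:contradict}.
\end{proof}

\begin{cor}\label{c:uniform}
Fix positive integers $M,n,a$. Among the modular categories with
quadratic dimensions and global dimension at most $M$, there are only
finitely many in which every eigenvalue of the $T$-matrix has
multiplicity at most $n$. There are also only finitely many which have at
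most $n$ bosons and whose norm is not divisible by the $a$-th power of
any prime. \qed
\end{cor}

Passing to centers gives the corresponding statement for spherical
categories. We phrase it as a restriction on any sequence that would
contradict discreteness.

\begin{cor}\label{c:spherical}
Let $\CC_1,\CC_2,\dots$ be pairwise inequivalent spherical fusion
categories of bounded global dimension. Assume for each $i$ that the
dimensions of the objects of $\CC_i$ lie in a real quadratic field, or
that $\CC_i$ is Galois conjugate to a pseudo-unitary category and
$\dim\CC_i$ has degree at most $2$. Then there is a fixed root of unity
$\zeta$ such that the number of simple objects of $Z(\CC_i)$ with twist
$\zeta$ is unbounded. If each prime divides the norms of the $Z(\CC_i)$
to a bounded power, then one can take $\zeta=1$.
\end{cor}

\begin{proof}
The center $Z(\CC_i)$ is modular of dimension $(\dim\CC_i)^2$ by
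\cite{Mu}, and $\FPdim Z(\CC_i)=(\FPdim\CC_i)^2$ by \cite{ENO}. It has
quadratic dimensions. In the first case this holds because the forgetful
functor preserves dimensions, and in the second case it holds by Remark
\ref{r:pseudo}. The numbers $\FPdim\CC_i$ are unbounded, so the centers
fall into infinitely many equivalence classes. Both hypotheses of Theorem
\ref{t:main} must therefore fail for them.
\end{proof}

\begin{exmp}
The Yang-Lee category has $\Delta=(5-\sqrt5)/2$ and twists $1$ and
$e^{-2\pi i/5}$. Both of its formal codegrees have norm $5$. The $(0,k)$
entry of \eqref{eq:sts} reads $G=\pm(t_0-t_1)/\sqrt5$. Lemma
\ref{l:norm}(ii) becomes the pair of identities
\[
 \frac{2\sin(\pi/5)}{\sqrt5}=\Bigl(\frac{5+\sqrt5}2\Bigr)^{-1/2},\qquad
 \frac{2\sin(2\pi/5)}{\sqrt5}=\Bigl(\frac{5-\sqrt5}2\Bigr)^{-1/2}.
\]
Now take its product with a pointed modular category on $\BZ/p$, for a
prime $p>5$. The product has quadratic dimensions and norm $5p^2$. It has
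one boson, and each twist occurs at most twice. As $p$ varies, these
categories satisfy both (a) and (b), although their ranks and
Frobenius-Schur exponents are unbounded. So neither condition amounts to
a bound on the rank, and the bound on $\Delta$ in Theorem \ref{t:main}
cannot be dropped.
\end{exmp}

\begin{rem}\label{r:limits}
We do not know whether the other hypotheses of Theorem \ref{t:main} are
necessary. Conditions (a) and (b) serve to separate the levels and to
bound $|\Omega_R|$. Without them the sum $G_R$ may have many small terms,
and then its limit need not determine the limits of its conjugates. The
quadratic hypothesis makes $(s_{0j}s_{kj})^{-2}$ a rational integer. In
higher degree this number is in general only an algebraic integer, and it
may be bounded in one embedding and unbounded in another. Removing these
two restrictions would answer the question of \cite{ENO} for spherical
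fusion categories.
\end{rem}

\end{document}
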